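\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Am}{\mathbf A}
\newcommand{\Id}{\mathbf I}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Secure Aggregation with Arbitrary Uncoded Groupwise Keys: The Optimal Rate of Each Round and the Undecidability of the Capacity Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
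\maketitle

\begin{abstract}
In two-round secure aggregation, a server computes the sum of the inputs of the surviving users and learns nothing else. There are $K$ users, and at least $U$ of them survive. Wan, Sun, Ji, Mi and Caire found the capacity region when every set of $S$ users shares an independent key. This paper removes that symmetry assumption and lets the groups that hold keys form an arbitrary hypergraph. For every hypergraph we characterize feasibility and determine the optimal rate of each round, user by user. The optimal first-round rate is the value $\tau$ of a fractional covering program, and the optimal second-round rate is $1/U$. The capacity region is the full quadrant with corner $(\tau,1/U)$ for several families of hypergraphs, including the symmetric one. In general, however, no effective description of the region exists. For every fixed $U\ge3$ and every finite field, it is undecidable whether the corner belongs to the region, even when no key is shared by more than $U+1$ users. The region can also depend on the characteristic of the field. The converse behind these two results covers nonlinear schemes, which it reduces to subspace arrangements through the entropic polynomial Freiman--Ruzsa theorem.
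\end{abstract}

\section{Introduction}

\subsection{Background on secure aggregation for federated learning}
A federated learning server needs only the sum of the model updates computed by its users~\cite{mcmahan}. Secure aggregation~\cite{bonawitz} delivers this sum while hiding the individual updates. The users mask their updates with keys that were agreed in advance. Since users may disconnect at any time, a second round of messages lets the server remove the masks that remain in the sum.

\subsection{Information theoretic secure aggregation}
Zhao and Sun~\cite{zs} asked for the smallest normalized message sizes $(R_1,R_2)$ in the two rounds when at least $U$ of $K$ users survive. With arbitrarily correlated keys the answer is $R_1\ge1$, $R_2\ge1/U$; see also~\cite{lightsec}. Wan et al.~\cite{wan1} restricted the keys to be mutually independent, with one key for each set of $S$ users, and showed that this costs nothing when $S>K-U$. Wan, Sun, Ji, Mi and Caire~\cite{wan2} then determined the capacity region for all $S$. Their theorem is the closest earlier result, and it is recalled as Theorem~\ref{thm:old}.

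Later work treats colluding users with the same symmetric keys~\cite{collusion}, the cost of distributing keys~\cite{zhu}, and decentralized or hierarchical networks~\cite{decentral,hier}. In a real system, the groups that can agree on a key depend on the network, and few of the $\binom KS$ groups may be able to do so. For one-round summation without dropouts, Zhao and Sun~\cite{summation} showed that feasibility with arbitrary groups is a connectivity condition. We study the rates for arbitrary groups in the presence of dropouts.

\subsection{Main Contribution}
The theorem of~\cite{wan2} makes three assertions: the value of the best $R_1$, the value of the best $R_2$, and that both can be reached together. We determine how far each extends to an arbitrary key hypergraph.
\begin{itemize}
\item The first two extend to every hypergraph, and to individual user rates (Theorem~\ref{thm:main}).
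\item The third holds for families that properly contain the symmetric one (Theorem~\ref{thm:quad}). It can fail by a factor linear in $K$ (Remark~\ref{rem:ring}).
\item Whether the third holds for a given hypergraph is undecidable, and it can depend on the field (Theorem~\ref{thm:und}).
\end{itemize}
The last result uses the encoding of group presentations by partial Dowling geometries, and the reduction from the word problem of a sofic group, both due to K\"uhne and Yashfe~\cite{ky}. Undecidability is also known for network coding~\cite{li}, and dependence on the characteristic for sum-networks~\cite{rd}. Here the network is a fixed star and the dropout pattern is a threshold, so the geometry must be forced by the keys alone. We force it, for nonlinear schemes as well, with the theorem of Gowers, Green, Manners and Tao~\cite{ggmt1,ggmt2}. That theorem was earlier applied to Reed--Muller codes in~\cite{abbe}.

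\subsection{Paper Organization}
Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results. Sections~\ref{sec:conv} and~\ref{sec:ach} prove Theorems~\ref{thm:main} and~\ref{thm:quad}. Section~\ref{sec:und} proves Theorem~\ref{thm:und} from four lemmas, which are proved in the appendices. Section~\ref{sec:concl} lists what remains open.

\subsection{Notation Convention}
We write $[K]=\{1,\dots,K\}$, $W_\Ac=(W_j)_{j\in\Ac}$, $Z_\Fc=(Z_\Vc)_{\Vc\in\Fc}$ and $x(\Fc)=\sum_{\Vc\in\Fc}x_\Vc$. A $U$-set is a set of $U$ users, and $\binom ab=0$ for $a<b$. For subspaces, $G_\Ac=\sum_{j\in\Ac}G_j$. If $G$ is a space of linear forms, $GW$ lists the values at $W$ of a basis of $G$. The inputs lie in $\FF_q$, of characteristic $p$, and entropies are in base $q$.

Our schemes work over a large finite extension $\FF$ of $\FF_q$. This is allowed because a symbol of $\FF$ is a block of symbols of $\FF_q$ with the same addition. A \emph{generic} choice is one that avoids the zeros of finitely many nonzero polynomials. Such a choice exists when $\FF$ is large enough.

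\section{System Model}\label{sec:model}
Fix $1\le U\le K-1$ and a family $\Ec$ of nonempty subsets of $[K]$, the \emph{key hypergraph}. User $k$ has an input $W_k$ that is uniform on $\FF_q^L$. The users in each $\Vc\in\Ec$ share a key $Z_\Vc$ of any finite size, and we also call $\Vc$ itself a key. All inputs and keys are mutually independent. Put
\[
\Ec_k=\{\Vc\in\Ec:k\in\Vc\},\qquad \Ec_k(\Bc)=\{\Vc\in\Ec_k:\Vc\cap\Bc\ne\emptyset\},\qquad Z_k=Z_{\Ec_k}.
\]
The \emph{key graph} $\Gamma$ joins two users if they share a key. Apart from the freedom in $\Ec$, the model is that of~\cite{wan2}.

{\it First round.} User $k$ sends a function $X_k$ of $(W_k,Z_k)$. The server hears from a set $\Uc_1$ of at least $U$ users and announces this set.

{\it Second round.} User $k\in\Uc_1$ sends a function $Y_k^{\Uc_1}$ of $(W_k,Z_k)$. The server hears from a set $\Uc_2\subseteq\Uc_1$ of at least $U$ users.

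{\it Decoding.} For all such $\Uc_1$ and $\Uc_2$,
\begin{equation}\label{eq:dec}
H\Big(\sum_{k\in\Uc_1}W_k\,\Big|\,X_{\Uc_1},Y^{\Uc_1}_{\Uc_2}\Big)=0.
\end{equation}

{\it Security.} For all such $\Uc_1$,
\begin{equation}\label{eq:sec}
I\Big(W_{[K]};X_{[K]},Y^{\Uc_1}_{\Uc_1}\,\Big|\,\sum_{k\in\Uc_1}W_k\Big)=0.
\end{equation}

{\it Objective.} A scheme satisfying \eqref{eq:dec} and \eqref{eq:sec} achieves the individual rates $R_{1,k},R_{2,k}$ if $H(X_k)\le R_{1,k}L$ and $H(Y_k^{\Uc_1})\le R_{2,k}L$ for all $\Uc_1\ni k$. It achieves $(R_1,R_2)$ if this holds with $R_{1,k}=R_1$ and $R_{2,k}=R_2$ for all $k$. The capacity region $\Rc^\star$ is the closure of the set of achievable pairs.

{\it Existing result.}
\begin{thm}[\cite{wan2}]\label{thm:old}
Let $\Ec$ consist of all $S$-subsets of $[K]$. No scheme exists for $S=1$. For $S\ge2$,
\[
\Rc^\star=\Big\{R_1\ge\rho(K,U,S),\ R_2\ge\frac1U\Big\},\qquad
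\rho(K,U,S)=\frac{\binom{K-1}{S-1}}{\binom{K-1}{S-1}-\binom{K-1-U}{S-1}}.
\]
\end{thm}

\section{Main Results}\label{sec:main}
For each user $k$ consider the linear program
\begin{equation}\label{eq:lp}
\tau_k=\min\big\{x(\Ec_k):\ x\ge0,\ \ x(\Ec_k(\Ac))\ge1\text{ for every $U$-set }\Ac\not\ni k\big\},
\end{equation}
and let $\tau=\max_k\tau_k$.

\begin{thm}\label{thm:main}
For every $K,U,q$ and $\Ec$, secure aggregation is possible if and only if every set of at least $U$ users induces a connected subgraph of $\Gamma$. In that case:
\begin{enumerate}
\item[(a)] the achievable first-round rate vectors are exactly those with $R_{1,k}\ge\tau_k$ for all $k$;
\item[(b)] the closure of the set of achievable second-round rate vectors consists of the nonnegative vectors with $\sum_{j\in\Ac}R_{2,j}\ge1$ for every $U$-set $\Ac$.
\end{enumerate}
Moreover, $\Rc^\star$ lies in the quadrant $\{R_1\ge\tau,\ R_2\ge1/U\}$ and meets both of its sides: it contains $\big(\tau,\binom{K-1}{U-1}\big)$ and $\big(K(K-1),1/U\big)$.
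\end{thm}

The region equals this quadrant exactly when it contains the \emph{corner} $(\tau,1/U)$. Call a weight vector $x\ge0$ on $\Ec_k$ \emph{balanced} if $x(\Ec_k(\Bc))\ge|\Bc|/U$ whenever $k\notin\Bc$ and $|\Bc|\le U$.

\begin{thm}\label{thm:quad}
We have $\Rc^\star=\{R_1\ge\tau,\ R_2\ge1/U\}$ in each of the following cases.
\begin{enumerate}
\item[(a)] $U=1$ and secure aggregation is possible.
\item[(b)] The users form $K'$ clusters of equal size $\beta$, $U=\beta U'$ for an integer $U'$, and $\Ec$ consists of all unions of $S$ clusters, where $2\le S\le K'$. Here $\tau=\rho(K',U',S)$.
\item[(c)] Every key is shared by at least $K-U$ users, and every user has a balanced weight vector of total at most $\tau$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:und}
\leavevmode
\begin{enumerate}
\item[(a)] Fix $U\ge3$ and $q$. No algorithm, given $K$ and $\Ec$, decides whether $(\tau,1/U)\in\Rc^\star$. This remains true when $\Gamma$ is complete and every key is shared by at most $U+1$ users.
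\item[(b)] There is a key hypergraph with $K=22$, $U=3$ and $\tau=19/3$ for which $(\tau,1/3)\in\Rc^\star$ if and only if $q$ is odd.
\end{enumerate}
\end{thm}

We make three comments.
\begin{itemize}
\item Theorem~\ref{thm:old} is the case $\beta=1$ of Theorem~\ref{thm:quad}(b), together with the feasibility criterion of Theorem~\ref{thm:main}.
\item The optimal second-round rates do not depend on the hypergraph. This is because first-round messages can relay shares between users who have no common key.
\item By Theorem~\ref{thm:und}(a), no algorithm can output $\Rc^\star$ as a finite system of linear or polynomial inequalities with rational coefficients. This already holds for $U=3$ and groups of at most four users. In contrast, the two sides of the enclosing quadrant are given by \eqref{eq:lp} and by $1/U$.
\end{itemize}

\section{Converse Proof of Theorem~\ref{thm:main}}\label{sec:conv}
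Taking $\Uc_1=[K]\setminus\{k\}$ in \eqref{eq:sec} shows that the conditional law of $X_{[K]}$ given the inputs does not depend on $W_k$. This holds for every $k$, so
\begin{equation}\label{eq:ind}
I(X_{[K]};W_{[K]})=0.
\end{equation}

{\it Connectivity.} Suppose that $|\Uc_1|\ge U$ and that $\Uc_1$ splits into nonempty sets $\Ac,\Bc$ with no common key. The inputs and keys of $\Ac$ are independent of those of $\Bc$. Hence $\sum_{k\in\Ac}W_k$ and $\sum_{k\in\Bc}W_k$ remain independent given all messages from $\Uc_1$. Their sum is determined by these messages, so each of them is. But $\sum_{k\in\Ac}W_k$ is uniform given the total, which contradicts \eqref{eq:sec}.

{\it Second round.} Take $\Uc_1=[K]$ and let $\Uc_2=\Ac$ be a $U$-set. By \eqref{eq:ind} and \eqref{eq:dec},
\[
L=H\Big(\sum_kW_k\,\Big|\,X_{[K]}\Big)\le\sum_{j\in\Ac}H\big(Y_j^{[K]}\big).
\]

{\it First round.} We use the chain-rule argument of~\cite{wan2}, but keep all of its constraints instead of averaging them. For $\Fc\subseteq\Ec_k$ let $f_k(\Fc)=I(X_k;Z_\Fc|W_k)$. By \eqref{eq:ind},
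\begin{equation}\label{eq:f}
f_k(\Fc)=I(X_k;Z_\Fc,W_k)=I(X_k;Z_\Fc)+L-H(W_k|X_k,Z_\Fc).
\end{equation}

\begin{lem}\label{lem:chain}
For every $U$-set $\Ac\not\ni k$ we have $H(W_k|X_k,Z_{\Ec_k(\Ac)})=0$. For every ordering of $\Ec_k$, the numbers
\[
x_\Vc=I\big(X_k;Z_\Vc\,\big|\,W_k,(Z_{\Vc'})_{\Vc'<\Vc}\big)/L
\]
are feasible for \eqref{eq:lp} and have total $H(X_k)/L$.
\end{lem}
\begin{proof}
Take $\Uc_1=\Ac\cup\{k\}$ and $\Uc_2=\Ac$. By \eqref{eq:dec}, $W_k$ is a function of $X_k$ and of the inputs and keys of $\Ac$. Apart from $Z_{\Ec_k(\Ac)}$, those inputs and keys are independent of $(W_k,Z_k)$. This proves the first claim, and \eqref{eq:f} gives $f_k(\Ec_k(\Ac))\ge L$.

By independence, $x_\Vc L=H(Z_\Vc)-H(Z_\Vc|X_k,W_k,(Z_{\Vc'})_{\Vc'<\Vc})$. Removing keys from the conditioning cannot increase this expression. The chain rule therefore gives $x(\Fc)L\ge f_k(\Fc)$ for all $\Fc$, with equality when $\Fc$ is an initial segment of the ordering. So $x$ is feasible, and $x(\Ec_k)L=H(X_k|W_k)=H(X_k)$.
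\end{proof}
Thus $R_{1,k}\ge\tau_k$, which completes the converse.

\begin{rem}\label{rem:ring}
The corner can be far from $\Rc^\star$. Let $\Ec$ be the edge set of a cycle on an odd number $K\ge5$ of users, and let $U=K-1$. Then $\tau=1$. Let $\Jc$ consist of $\ell\ge2$ consecutive users, with $\ell<K$, and let $O$ comprise the inputs and keys of all other users.

For $\Uc_1=[K]$ and for $\Uc_1=[K]\setminus\{i\}$ with $i\in\Jc$, the users of $\Jc$ send $\ell^2$ second-round messages in total. With $O$ and $X_\Jc$, these messages determine the corresponding sums, and hence $W_\Jc$. On the other hand, $O$ is independent of the pair formed by $W_\Jc$ and the first-round messages of the $\ell-2$ interior users of $\Jc$. So $I(W_\Jc;O,X_\Jc)\le2R_1L$ by \eqref{eq:ind}, and
\[
2R_1+\ell^2R_2\ge\ell.
\]
With $\ell=(K-1)/2$, the rate $R_2=1/U$ forces $R_1\ge(K-1)/8$. The scheme of Section~\ref{sub:relay} has $R_1\le2K$ here, so this order of growth is exact.
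\end{rem}

\section{Achievability Proofs of Theorems~\ref{thm:main} and~\ref{thm:quad}}\label{sec:ach}
Each key is split into as many independent uniform sub-keys as the scheme needs. We start with an instance of the first scheme.

\begin{example}
Let $K=4$ and $U=3$, with pairwise keys on the cycle $1,2,3,4$. Split $W_k$ into two halves and let $X_k=W_k+(Z_{k\to k+1},Z_{k\to k-1})$, where $Z_{k\to j}$ is a sub-key known to $k$ and $j$. Thus $R_1=1=\tau$. Suppose that $\Uc_1=[4]$. To prepare for the loss of user $4$, users $1,2,3$ send
\[
W_1-(Z_{4\to1},0)+N_{12},\qquad W_2-N_{12}+N_{23},\qquad W_3-(0,Z_{4\to3})-N_{23},
\]
where $N_{12},N_{23}$ are fresh sub-keys. These three messages and $X_4$ add up to the desired sum, and the masks hide everything else. The other three possible losses are handled in the same way with independent masks.
\end{example}

\subsection{The optimal first round}
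Assume the connectivity condition. For a $U$-set $\Ac\not\ni k$, the set $\Ac\cup\{k\}$ is connected, so $\Ec_k(\Ac)\ne\emptyset$ and \eqref{eq:lp} is feasible. Take a rational optimal solution $x^k$ for each $k$, and choose $L$ so that all $x^k_\Vc L$ are integers. Let $P_{k,\Vc}$ be spanned by $x^k_\Vc L$ generic linear forms on $\FF^L$. User $k$ sends
\begin{equation}\label{eq:X}
X_{k,\Vc}=P_{k,\Vc}W_k+Z_{\Vc,k},\qquad\Vc\in\Ec_k,
\end{equation}
where $Z_{\Vc,k}$ is a sub-key of $Z_\Vc$. The rate is $\tau_k$, and $X_{[K]}$ is uniform and independent of the inputs.

Fix $\Uc_1$ and a $U$-set $\Ac\subseteq\Uc_1$. For $k\in\Uc_1\setminus\Ac$, the constraint in \eqref{eq:lp} makes $W_k$ a linear function of the differences $X_{k,\Vc}-Z_{\Vc,k}$ with $\Vc\in\Ec_k(\Ac)$. Each of these sub-keys is known to some member of $\Ac$. Hence
\[
\sum_{k\in\Uc_1}W_k=\lambda_\Ac(X_{\Uc_1})+\sum_{j\in\Ac}y_{j,\Ac},
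\]
where $\lambda_\Ac$ is linear and user $j$ can compute $y_{j,\Ac}\in\FF^L$.

Choose a spanning tree of $\Ac$ in $\Gamma$. Give each tree edge a fresh sub-key in $\FF^L$, which one end adds and the other subtracts, as in~\cite{bonawitz}. The resulting masks $(N_{j,\Ac})_{j\in\Ac}$ are uniform among the tuples with sum zero. User $j$ sends $y_{j,\Ac}+N_{j,\Ac}$ for every $U$-set $\Ac$ with $j\in\Ac\subseteq\Uc_1$, so $R_2\le\binom{K-1}{U-1}$.

The server decodes from any $\Ac\subseteq\Uc_2$. Given the inputs and $X_{[K]}$, the tuples sent for different $\Ac$ are independent. Each is uniform subject to having the sum $\sum_{k\in\Uc_1}W_k-\lambda_\Ac(X_{\Uc_1})$. So the law of the server's view depends on the inputs only through their sum, which is \eqref{eq:sec}.

\subsection{The optimal second round}\label{sub:relay}
Let $(R_{2,j})$ be a rational vector that satisfies Theorem~\ref{thm:main}(b), and let $G_j$ be spanned by $R_{2,j}L$ generic linear forms on $\FF^L$. For every user $k$ and every edge $\epsilon$ of $\Gamma$, take a sub-key $Z^k_\epsilon\in\FF^L$ known to both ends of $\epsilon$. Fix an edge $\epsilon(j)$ at each user $j$. Put $T^k_k=W_k$ and $T^k_j=Z^k_{\epsilon(j)}$ for $j\ne k$. User $j$ sends
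\[
X_j=\big(Z^k_\epsilon-T^k_j:\ k\in[K],\ \epsilon\ni j\big),\qquad Y_j^{\Uc_1}=G_j\sum_{k\in\Uc_1}T^k_j .
\]
Thus $R_1\le K(K-1)$. Adding the same vector to $W_k$ and to all $Z^k_\epsilon$ leaves $X_{[K]}$ unchanged. Therefore $X_{[K]}$ is independent of the inputs.

If $j,j'\in\Uc_1$ are adjacent, the server knows $T^k_j-T^k_{j'}$. Since $\Uc_1$ is connected, it knows $W_k-T^k_j$ for all $j,k\in\Uc_1$. So $Y_j^{\Uc_1}$ equals $G_j\sum_{k\in\Uc_1}W_k$ up to a function of $X_{\Uc_1}$. Any $U$ of these messages give the sum. The server's view is a function of $X_{[K]}$ and the sum, so the scheme is secure. This proves Theorem~\ref{thm:main}.

\subsection{Both rounds at once}
As in~\cite{zs,lightsec}, the next scheme lets the second round carry a codeword of the sum.

\begin{lem}\label{lem:code}
Let $G_j$ and $P_{k,\Vc}$ be spaces of linear forms on $\FF^L$. Suppose that $\dim G_\Ac=L$ for every $U$-set $\Ac$, and that
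\[
G_j\subseteq\sum_{\Vc\in\Ec_k(\{j\})}P_{k,\Vc}\qquad\text{for all }j\ne k.
\]
Then the rates $R_{1,k}=\sum_{\Vc\in\Ec_k}\dim P_{k,\Vc}/L$ and $R_{2,j}=\dim G_j/L$ are achievable together.
\end{lem}
\begin{proof}
Use \eqref{eq:X} in the first round. For $j\ne k$ write $G_jW=\sum_\Vc\mathbf B_{j,k,\Vc}P_{k,\Vc}W$, with $\Vc$ ranging over $\Ec_k(\{j\})$. User $j$ sends
\[
Y_j^{\Uc_1}=G_jW_j-\sum_{k\in\Uc_1\setminus\{j\}}\sum_\Vc\mathbf B_{j,k,\Vc}Z_{\Vc,k}.
\]
This differs from $G_j\sum_{k\in\Uc_1}W_k$ by a function of $X_{\Uc_1}$. Decoding and security follow as in Section~\ref{sub:relay}.
\end{proof}

We also need Rado's theorem~\cite{rado} in the following form. If $G_j$ is spanned by $n$ generic vectors of a subspace $M_j$, then
\begin{equation}\label{eq:rado}
\dim G_\Ac=\min_{\Bc\subseteq\Ac}\big(\dim M_\Bc+n|\Ac\setminus\Bc|\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:quad}}
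{\it Case (a).} This follows from Theorem~\ref{thm:main}, because $\binom{K-1}{0}=1$.

{\it Case (b).} Put $h(m)=\binom{K'-1}{S-1}-\binom{K'-1-m}{S-1}$ for $0\le m\le K'-1$. This function is nondecreasing and concave, with $h(0)=0$. Average the constraints in \eqref{eq:lp} over the unions $\Ac$ of $U'$ clusters that avoid $k$. Each key of $k$ meets a fraction $h(U')/\binom{K'-1}{S-1}$ of them, so $\tau_k\ge\rho(K',U',S)$.

The matching scheme uses a coordinate-free form of the alternating-sign alignment of~\cite{wan2}. Take $v_1,\dots,v_{K'}\in\FF^{K'-1}$ such that any $K'-1$ of them form a basis. Work in $E=(\bigwedge^{S-1}\FF^{K'-1})\otimes\FF^U$. For a user $j$ in cluster $c$, let
\[
M_j=\big(v_c\wedge\textstyle\bigwedge^{S-2}\FF^{K'-1}\big)\otimes\FF^U.
\]
For a user $k$ in cluster $c$ and the key $\Vc$ formed by clusters $c,c_1,\dots,c_{S-1}$, let $P_{k,\Vc}=(v_{c_1}\wedge\dots\wedge v_{c_{S-1}})\otimes\FF^U$. Expanding in the basis $(v_{c'})_{c'\ne c}$ shows that $M_j\subseteq\sum_{\Vc\in\Ec_k(\{j\})}P_{k,\Vc}$ for all $j\ne k$. It also shows that the spaces $M_j$ from $m\le K'-1$ clusters span dimension $Uh(m)$.

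A set $\Bc$ of at most $U$ users meets at least $|\Bc|/\beta$ clusters. By concavity, $\dim M_\Bc\ge|\Bc|h(U')$. By \eqref{eq:rado}, there are subspaces $G_j\subseteq M_j$ of dimension $h(U')$ such that any $U$ of them are independent. Put $L=Uh(U')$ and apply a generic linear map from $E$ to the linear forms on $\FF^L$. The images satisfy Lemma~\ref{lem:code}, with $R_1=\rho(K',U',S)$ and $R_2=1/U$.

{\it Case (c).} The argument resembles the construction of MDS codes with prescribed supports~\cite{dsy}. Take rational balanced vectors of total at most $\tau$. Choose $L$ to clear their denominators, with $n=L/U$ an integer. Fix a user $k$ with vector $x$, and put $d=x(\Ec_k)L\ge L$. For $n\times d$ matrices $\widehat{\mathbf G}_j$, $j\ne k$, let
\[
N_\Vc=\{y\in\FF^d:\widehat{\mathbf G}_jy=0\text{ for all }j\notin\Vc\},\qquad\Vc\in\Ec_k.
\]
We claim that these spaces span $\FF^d$ for generic matrices.

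First consider a special choice. Divide the $d$ coordinates into groups of sizes $x_\Vc L$. Let $\widehat{\mathbf G}_j$ be generic on the groups with $j\in\Vc$ and zero on the others. Then $N_\Vc$ contains the unit vectors of group $\Vc$, so the spaces span $\FF^d$. At most $U$ users lie outside $\Vc$. Balance and Hall's theorem therefore show that the equations defining $N_\Vc$ are linearly independent. By Cramer's rule, $N_\Vc$ has a basis whose entries are rational functions of the matrix entries, defined at this special choice. Some $d\times d$ determinant of these basis vectors is nonzero there, so it is nonzero generically. This proves the claim.

Now take generic $n\times L$ matrices $\mathbf G_j$, and let $G_j$ be their row spaces. For each $k$, append $d-L$ generic columns to obtain the $\widehat{\mathbf G}_j$. Choose a basis $y_1,\dots,y_d$ of $\FF^d$ with $y_i\in N_{\Vc(i)}$, and write $(W,0)=\sum_i\gamma_i(W)y_i$. Then
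\[
\mathbf G_jW=\sum_{i:\,j\in\Vc(i)}\gamma_i(W)\,\widehat{\mathbf G}_jy_i.
\]
Let $P_{k,\Vc}$ be spanned by the forms $\gamma_i$ with $\Vc(i)=\Vc$. Lemma~\ref{lem:code} gives $R_{1,k}\le d/L\le\tau$ and $R_2=1/U$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:und}}\label{sec:und}
We build a hypergraph in which certain users can reach the rate $\tau$ only if the second-round code satisfies prescribed incidences. These incidences encode the relations of a group.

\subsection{Presentations}
A \emph{triangular presentation} consists of a finite set $\Sc$ of symbols, a distinguished symbol $e$, and a set $\Theta\subseteq\Sc^3$. We require that $(e,e,e)\in\Theta$, and that each $a\in\Sc$ has some $\bar a\in\Sc$ such that all orderings of $(a,\bar a,e)$ lie in $\Theta$. It presents the group
\[
\langle\Sc\mid e=1,\ abc=1\text{ for }(a,b,c)\in\Theta\rangle.
\]
A \emph{separating representation} is a sequence of families $(\Am_a)_{a\in\Sc}$ of invertible $\nu\times\nu$ matrices over $\FF_p$, where $\nu\ge1$ may vary along the sequence, such that
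\begin{align}
&\rank(\Am_e-\Id)=o(\nu),\qquad \rank(\Am_a\Am_b\Am_c-\Id)=o(\nu)\quad\text{for }(a,b,c)\in\Theta,\label{eq:rel}\\
&\rank(\Am_a-\Am_b)=\nu-o(\nu)\quad\text{for }a\ne b.\label{eq:sep}
\end{align}
Here $o(\nu)$ denotes a quantity whose ratio to $\nu$ tends to zero along the sequence.

\subsection{The key hypergraph}
Fix $U\ge3$. There are three kinds of users:
\begin{itemize}
\item the \emph{points}, namely $1,\dots,U$ and the pairs $(i,a)$ with $i\in[3]$ and $a\in\Sc$;
\item $U+3$ \emph{spare users};
\item the \emph{testers}, namely one for each triple in $\Theta$, and $U$ further \emph{reference testers}.
\end{itemize}
Thus $K=3U+3+3|\Sc|+|\Theta|$.

Each tester $t$ has a \emph{gadget} of $U+3$ users, made of a set $\Qc$ of $U-3$ users and six users $j_1,j_2,j_3,k_1,k_2,k_3$. For the tester of $(a,b,c)$ we take
\[
\Qc=\{4,\dots,U\},\qquad j_i=i,\qquad(k_1,k_2,k_3)=\big((1,a),(2,b),(3,c)\big).
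\]
The gadget of every reference tester is one fixed labeling of the spare users. The keys of tester $t$ are
\[
\Vc_0=\{t,k_1,k_2,k_3\}\cup\Qc,\qquad\Vc_i=\{t,j_i,k_i\}\quad(i\in[3]),
\]
and $\{t,j\}$ for every user $j\ne t$ outside its gadget. In addition, every set of three non-testers has a key. The key graph is complete, and no key has more than $U+1$ users.

The $K-U-1$ keys of $t$ other than $\Vc_0$ are called \emph{simple}. The \emph{owner} of $\Vc_i$ is $j_i$, and the owner of $\{t,j\}$ is $j$. An owner lies in no other key of $t$. Give $\Vc_0$ the weight $\omega=U-2$, and give each simple key the weight $\omega=1$. The following families of keys of $t$ are called \emph{tight}:
\begin{itemize}
\item any $U$ simple keys;
\item $\{\Vc_0,\Vc_i,\Vc\}$, where $i\in[3]$ and $\Vc\ne\Vc_i$ is simple.
\end{itemize}
A tight family has weight $U$, and it equals $\Ec_t(\Ac)$ for some $U$-set $\Ac$. In the first case, $\Ac$ consists of the owners. In the second, it consists of $\Qc\cup\{j_i,k_i\}$ and the owner of $\Vc$.

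\begin{lem}\label{lem:lp}
We have $\tau=(K-3)/U$. For every tester, $\omega/U$ is the unique optimal solution of \eqref{eq:lp}, and its total is $\tau$.
\end{lem}

\subsection{The corner and separating representations}
Along a sequence of schemes or of subspace families, put $n=L/U$. We write $\alpha\approx\alpha'$ if $(\alpha-\alpha')/L\to0$, and $\alpha\lesssim\alpha'$ if $\limsup(\alpha-\alpha')/L\le0$. Given subspaces $G_j$ and a gadget, put $M_i=G_\Qc+G_{j_i}+G_{k_i}$ for $i\in[3]$. We consider the following conditions on subspaces of an $L$-dimensional space:
\begin{enumerate}
\item[(G1)] $\dim G_j\approx n$ for each $j$;
\item[(G2)] $\dim G_\Ac\approx L$ for each $U$-set $\Ac$;
\item[(G3)] $\dim(M_1\cap M_2\cap M_3)\approx(U-2)n$ for each gadget.
\end{enumerate}
For $U=3$, these describe points of a projective plane with no three collinear, together with prescribed triples of concurrent lines.

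\begin{lem}\label{lem:pfr}
If the corner lies in $\Rc^\star$, then there is a sequence of families of $\FF_p$-subspaces $G_j$, indexed by the points, that satisfies (G1), (G2), and (G3) for the gadgets of all triples in $\Theta$. Here dimension means $\log_q$ of the cardinality.
\end{lem}

\begin{lem}\label{lem:mat}
Such a sequence of subspaces yields a separating representation.
\end{lem}

\begin{lem}\label{lem:suff}
If a separating representation exists, then the corner lies in $\Rc^\star$.
\end{lem}

Lemmas~\ref{lem:lp}--\ref{lem:suff} are proved in Appendices~\ref{app:lp}--\ref{app:suff}. They give the following equivalence.

\begin{prop}\label{prop:iff}
The corner lies in $\Rc^\star$ if and only if $(\Sc,\Theta)$ has a separating representation over $\FF_p$.
\end{prop}

\subsection{Proof of part (a)}
There is a finitely presented, torsion-free sofic group $\Pi$ with undecidable word problem. This is stated in~\cite[Section 2]{ky} and rests on a construction of Baumslag, Gildenhuys and Strebel. Soficity means that there is a sequence of maps $\theta$ from $\Pi$ to permutations of $\nu$ elements with two properties. For fixed $g,g'$, the permutations $\theta(g)\theta(g')$ and $\theta(gg')$ differ at $o(\nu)$ elements. For fixed $g\ne g'$, the permutations $\theta(g)$ and $\theta(g')$ agree at $o(\nu)$ elements.

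Given a word, compute a triangular presentation $(\Sc,\Theta)$ of $\Pi$ with a symbol $w\ne e$ that represents this word. To do so, add symbols for the prefixes of the word and of the relators, and for all inverses. For each equivalence relation $\sim$ on $\Sc$ with $w\not\sim e$, identifying equivalent symbols gives another triangular presentation. We claim that $w\ne1$ in $\Pi$ if and only if one of these finitely many presentations has a separating representation. By Proposition~\ref{prop:iff}, an algorithm for the corner would then solve the word problem of $\Pi$.

Suppose that one of them has a separating representation. Sequences of invertible matrices, taken modulo differences of rank $o(\nu)$, form a group. By \eqref{eq:rel}, the assignment $a\mapsto\Am_a$ defines a homomorphism from $\Pi$ to this group. By \eqref{eq:sep}, $w$ and $e$ have different images. So $w\ne1$.

Conversely, suppose that $w\ne1$. Let $\sim$ be equality in $\Pi$, and let $\Am_a$ be the permutation matrix of $\theta(a)$. Then \eqref{eq:rel} holds. For inequivalent $a,b$, the element $a^{-1}b$ has infinite order. Hence each fixed positive power of $\sigma=\theta(a)^{-1}\theta(b)$ has $o(\nu)$ fixed points, and so $\sigma$ has $o(\nu)$ cycles. Over any field, the nullity of $\Am_a-\Am_b$ is the number of cycles of $\sigma$. This gives \eqref{eq:sep} and proves the claim.

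\subsection{Proof of part (b)}
Take $U=3$, $\Sc=\{e,a\}$, and let $\Theta$ consist of $(e,e,e)$ and the three orderings of $(a,a,e)$. Then $K=22$ and $\tau=19/3$. For odd $p$, the scalars $\Am_e=1$ and $\Am_a=-1$ form a separating representation. For $p=2$, condition \eqref{eq:rel} says that $(\Am_a-\Id)^2=\Am_a^2-\Id$ has rank $o(\nu)$. Condition \eqref{eq:sep} makes this rank $\nu-o(\nu)$, so no separating representation exists. Now apply Proposition~\ref{prop:iff}. \hfill$\square$

\section{Conclusions}\label{sec:concl}
For every hypergraph of uncoded groupwise keys, we determined when secure aggregation is possible and the optimal rate of each round. The two optima can be reached together for several families of hypergraphs, but for each $U\ge3$ there is no algorithm that recognizes when this happens. We do not know whether that question is decidable for $U=2$, or when every key has at most three users. We have not treated colluding users or limits on key size.

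\appendices

\section{Proof of Lemma~\ref{lem:lp}}\label{app:lp}
Let $t$ be a tester. The total weight of its keys is $(K-U-1)+(U-2)=K-3$. We check that every $U$-set $\Ac\not\ni t$ meets keys of weight at least $U$. If $\Ac$ contains two users $k_i,k_{i'}$, it meets $\Vc_0,\Vc_i,\Vc_{i'}$, which suffices. Otherwise at most $U-2$ of its members lie in $\Vc_0$, and each remaining member owns a different simple key. So $\omega/U$ is feasible.

Let $x$ be any feasible solution, and fix a tight family $\{\Vc_0,\Vc_i,\Vc\}$. Its $x$-weight is at least $1$. There remain $K-U-3>U$ simple keys, and any $U$ of them have $x$-weight at least $1$. Their total is therefore at least $(K-U-3)/U$, with equality only if each has weight $1/U$. Hence $x(\Ec_t)\ge(K-3)/U$. Every simple key is among the remaining keys for some choice of $i$ and $\Vc$. So equality forces $x=\omega/U$.

Now let $k$ be a non-tester. There are at least $2U+6$ non-testers, so we can choose two disjoint sets of $U+1$ non-testers that avoid $k$. In each set call one user the \emph{center}. Assign a key to each of the $K-3$ users $j$ other than $k$ and the two centers, as follows. If $j$ lies in one of the two sets, its key consists of $k$, $j$ and the center of that set. Otherwise take any key that contains $k$ and $j$. Each assignment adds weight $1/U$ to the assigned key.

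A $U$-set that contains a center meets weight at least $1$. Any other $U$-set avoiding $k$ meets the weight $1/U$ contributed by each of its members. Thus $\tau_k\le(K-3)/U$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:pfr}}\label{app:pfr}
We use two results of Gowers, Green, Manners and Tao. For random variables $A,B$ in $\FF_q^L$, let
\[
d[A;B]=H(A'-B')-\tfrac12H(A)-\tfrac12H(B),
\]
where $A',B'$ are independent copies of $A,B$. The entropic Balog--Szemer\'edi--Gowers lemma~\cite[Lemma A.2]{ggmt1} states that for jointly distributed $A,B$,
\begin{equation}\label{eq:bsg}
\EE_z\,d\big[(A|A+B=z);(B|A+B=z)\big]\le3I(A;B)+2H(A+B)-H(A)-H(B).
\end{equation}
The entropic polynomial Freiman--Ruzsa theorem~\cite[Theorem 1.3]{ggmt2} gives an additive subgroup $\Lambda$, with uniform variable $U_\Lambda$, such that $d[A;U_\Lambda]\le c_p\,d[A;B]$. The constant $c_p$ depends only on $p$. We have
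\[
d[A;U_\Lambda]=H(A\bmod\Lambda)+\tfrac12\big(\dim\Lambda-H(A)\big),\qquad H(A\bmod\Lambda)\ge H(A)-\dim\Lambda.
\]
It follows that
\begin{equation}\label{eq:pfr}
H(A\bmod\Lambda)\le2c_p\,d[A;B],\qquad|H(A)-\dim\Lambda|\le2c_p\,d[A;B].
\end{equation}

Take a sequence of schemes whose rates tend to the corner.

{\it Step 1: the message of a tester.}
For any ordering of $\Ec_t$, the vector in Lemma~\ref{lem:chain} is feasible, and its total is at most $\tau+o(1)$. By Lemma~\ref{lem:lp} and compactness, it tends to $\omega/U$. Choosing an ordering in which $\Fc$ is an initial segment gives
\begin{equation}\label{eq:mod}
f_t(\Fc)\approx\omega(\Fc)n\qquad\text{for all }\Fc\subseteq\Ec_t.
\end{equation}
If $\Fc$ is tight, then $f_t(\Fc)\approx L$ and $H(W_t|X_t,Z_\Fc)=0$. So \eqref{eq:f} gives $I(X_t;Z_\Fc)\approx0$, and this passes to subfamilies. Using \eqref{eq:f} again, every subfamily $\Fc$ of a tight family satisfies
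\begin{equation}\label{eq:tight}
I(X_t;Z_\Fc)\approx0,\qquad H(W_t|X_t,Z_\Fc)\approx L-\omega(\Fc)n.
\end{equation}

{\it Step 2: the testers are almost independent.}
Let $m\ge U+1$ be the number of testers. Let $\Omega_t$ consist of $W_t$ and the keys of $t$ that contain no other tester, and put $D_t=(\Omega_t,X_t)$. We show that
\begin{equation}\label{eq:tc}
H\big((D_t)_t\big)\approx\sum_tH(D_t).
\end{equation}
The $\Omega_t$ are independent, and $H(X_t|\Omega_t)\approx(m-1)n$ by \eqref{eq:mod}. So it suffices to prove $H((X_t)_t|(\Omega_t)_t)\gtrsim m(m-1)n$.

The keys $Z_{\{t,t'\}}$ between testers are independent of each other and of $(\Omega_t)_t$. Hence
\[
H\big((X_t)_t\big|(\Omega_t)_t\big)\ge I\big((D_t)_t;(Z_{\{t,t'\}})_{\{t,t'\}}\big)\ge\sum_{\{t,t'\}}I\big(X_t,W_t,X_{t'},W_{t'};Z_{\{t,t'\}}\big).
\]
Fix a pair and write $Z=Z_{\{t,t'\}}$, which is the only key common to $t$ and $t'$. Given $Z$, the pairs $(X_t,W_t)$ and $(X_{t'},W_{t'})$ are independent. The term of this pair therefore equals
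\[
I(X_t,W_t;Z)+I(X_{t'},W_{t'};Z)-I(X_t,W_t;X_{t'},W_{t'}).
\]
The first two summands are each $\approx n$ by \eqref{eq:mod}. By \eqref{eq:ind}, the last mutual information equals $I(X_t;X_{t'})$. This is at most $I(X_t;Z)$, which is $\approx0$ by \eqref{eq:tight}. Each pair thus contributes $\approx2n$, and \eqref{eq:tc} follows.

{\it Step 3: a bound on sums.}
For a point $j$ and a tester $t$, let $O_{t,j}=(X_t,Z_{\Ec_t(\{j\})})$. This is a function of $D_t$. Put $h=(U-1)n$. For distinct testers $t,t'$ we claim that
\begin{equation}\label{eq:sum}
H(W_t+W_{t'}|O_{t,j},O_{t',j})\lesssim h.
\end{equation}
Let $\Uc_2$ consist of $j$ and $U-1$ testers other than $t,t'$, and let $\Uc_1=\Uc_2\cup\{t,t'\}$. Let $\Xi$ comprise $W_j$, the keys that contain no tester, and $D_z$ for all testers $z\ne t,t'$. The triple $(\Xi,O_{t,j},O_{t',j})$ determines $X_{\Uc_1}$, $W_{\Uc_2}$ and $Y_j^{\Uc_1}$. By \eqref{eq:dec}, the other $U-1$ second-round messages then determine $W_t+W_{t'}$. So
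\[
H(W_t+W_{t'}|\Xi,O_{t,j},O_{t',j})\lesssim h.
\]
By \eqref{eq:tc}, $I(\Xi;D_t,D_{t'})\approx0$. We may therefore remove $\Xi$, which gives \eqref{eq:sum}.

{\it Step 4: the subspaces.}
Fix three reference testers $r,r',r''$, and put $C=(D_r,D_{r'})$. For a point $j$, let $O=(O_{r,j},O_{r',j})$ and $C_j=(O,W_r+W_{r'})$. The only key that $j$ shares with a reference tester is simple. So \eqref{eq:tight} and \eqref{eq:tc} give
\[
H(W_r|O)\approx H(W_{r'}|O)\approx h,\qquad I(W_r;W_{r'}|O)\approx0.
\]
With \eqref{eq:sum}, this gives $H(W_r|C_j)=H(W_r,W_{r'}|O)-H(W_r+W_{r'}|O)\gtrsim h$. Hence $H(W_r|C_j)\approx h$.

Apply \eqref{eq:bsg} to $(W_r,W_{r'})$ conditioned on each value of $O$. The mean of the right side is $\lesssim0$. Then apply \eqref{eq:pfr} for each value of $C_j$. We obtain a subgroup $\Lambda_j$, determined by $C_j$, with $\EE\dim\Lambda_j\approx h$ and $H(W_r\bmod\Lambda_j|C_j)\approx0$. Let $G_j$ be the space of $\FF_p$-linear forms that vanish on $\Lambda_j$. Then
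\begin{equation}\label{eq:G}
\EE\dim G_j\approx n,\qquad H(W_r|G_jW_r,C_j)\approx h.
\end{equation}

The same subspace works for every tester $t\ne r,r'$, in the sense that
\begin{equation}\label{eq:share}
H(G_jW_t|C,O_{t,j})\approx0.
\end{equation}
Indeed, apply \eqref{eq:sum} to $t$ and $r$, and use the chain rule:
\begin{align*}
h&\gtrsim H(W_t+W_r|O_{t,j},C_j)\\
&=H\big(G_j(W_t+W_r)\big|O_{t,j},C_j\big)+H\big(W_t+W_r\big|G_j(W_t+W_r),O_{t,j},C_j\big)\\
&\ge H(G_jW_t|O_{t,j},C)+H(W_r|G_jW_r,C_j,D_t).
\end{align*}
Since $I(D_t;C)\approx0$, the last term is $\approx h$ by \eqref{eq:G}. This proves \eqref{eq:share}.

In the remaining steps we fix a tester $t\ne r,r'$, and write $H'$ and $I'$ for quantities conditioned on $(C,X_t)$. By \eqref{eq:ind} and \eqref{eq:tc}, $H'(W_t)\approx L$. Consequently every space $M$ of forms that is determined by $C$ satisfies
\begin{equation}\label{eq:dim}
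H'(MW_t)\approx\EE\dim M.
\end{equation}
Here the upper bound is trivial, and the lower bound follows from $H'(W_t|MW_t)\le L-\EE\dim M$.

{\it Step 5: conditions (G1) and (G2).}
Take $t=r''$ and a $U$-set $\Ac$ of points. The keys $Z_{\{t,j\}}$, $j\in\Ac$, form a tight family. By \eqref{eq:tight} and \eqref{eq:tc}, their joint mutual information with $(C,X_t)$ is $\approx0$. So their joint entropy $H'$ is, up to $o(L)$, the sum of their individual entropies $H'$.

By \eqref{eq:share}, $H'(G_jW_t|Z_{\{t,j\}})\approx0$. The same additivity therefore holds for the variables $G_jW_t$. With \eqref{eq:dim} and \eqref{eq:G}, this gives
\[
\EE\dim G_\Ac\approx\sum_{j\in\Ac}\EE\dim G_j\approx L.
\]
Thus the nonnegative variables $L-\dim G_\Ac$ and $\sum_{j\in\Ac}\dim G_j-\dim G_\Ac$ both have mean $o(L)$. There are more than $U$ points, so each $\dim G_j-n$ is a fixed linear combination of the variables $\sum_{j'\in\Ac}\dim G_{j'}-L$. Hence $\EE|\dim G_j-n|\approx0$.

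{\it Step 6: condition (G3).}
Let $t$ be the tester of a triple in $\Theta$. For a space $M$ of forms determined by $C$, define
\[
g(M)=\EE\dim M-H'(MW_t|Z_{\Vc_0}).
\]
Dimension is modular and entropy is submodular, so $g(M\cap M')+g(M+M')\ge g(M)+g(M')$. Also $g$ is nondecreasing, because adding a form raises the entropy by no more than it raises the dimension. Let $g_0$ be the value of $g$ on the whole space. Then $g(M\cap M')\ge g(M)+g(M')-g_0$. By \eqref{eq:tight} and \eqref{eq:tc}, $g_0\approx(U-2)n$.

Each user of $\Qc\cup\{j_i,k_i\}$ shares only $\Vc_0$ or $\Vc_i$ with $t$. So \eqref{eq:share} gives $H'(M_iW_t|Z_{\Vc_0},Z_{\Vc_i})\approx0$. By \eqref{eq:tight} and \eqref{eq:tc},
\[
H'(M_iW_t|Z_{\Vc_0})\lesssim I'(W_t;Z_{\Vc_i}|Z_{\Vc_0})\approx n.
\]
Step 5 gives $\EE\dim M_i\approx(U-1)n$, so $g(M_i)\gtrsim(U-2)n$. For $N=M_1\cap M_2\cap M_3$ we obtain
\[
\EE\dim N\ge g(N)\ge g(M_1)+g(M_2)+g(M_3)-2g_0\gtrsim(U-2)n.
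\]
In the other direction, $\dim N\le\dim M_1+\dim M_2-\dim(M_1+M_2)$. By Step 5, the right side differs from $(U-2)n$ by $o(L)$ in mean absolute value. Hence $\EE|\dim N-(U-2)n|\approx0$.

We have shown that each of the finitely many errors in (G1)--(G3) has mean absolute value $o(L)$. For each scheme, fix a value of $C$ at which the sum of their absolute values is at most its mean. The resulting subspaces prove the lemma. \hfill$\square$

\section{Proof of Lemma~\ref{lem:mat}}\label{app:mat}
Consider row vectors $u=(u_1,\dots,u_U)$ with $U$ blocks of length $\nu$. For $i\in[3]$ and an invertible matrix $\Am$, let
\[
M(i,\Am)=\{u:u_{i+2}=u_{i+1}\Am\},
\]
where the indices are reduced modulo $3$ into $[3]$. This space contains every coordinate block except the blocks $i+1$ and $i+2$. Solving the defining equations gives
\begin{align}
\dim\big(M(1,\Am)\cap M(2,\Am')\cap M(3,\Am'')\big)&=(U-2)\nu-\rank(\Am\Am'\Am''-\Id),\label{eq:M1}\\
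\dim\big(M(i,\Am)+M(i,\Am')\big)&=(U-1)\nu+\rank(\Am-\Am').\label{eq:M2}
\end{align}

In this appendix we measure dimensions over $\FF_p$, which rescales $L$ and $n$ by a constant. Call two subspaces \emph{close} if their intersection has codimension $o(L)$ in both. Sums and intersections preserve closeness. By (G1) and (G2), we can choose independent subspaces $G_j'\subseteq G_j$, $j\in[U]$, of a common dimension $\nu\approx n$. Use them as the coordinate blocks.

Fix a point $(i,a)$, and let $M_{i,a}=G_\Qc+G_i+G_{(i,a)}$ with $\Qc=\{4,\dots,U\}$. By (G1) and (G2), this space has dimension $\approx(U-1)n$, and it meets each of $G'_{i+1}$ and $G'_{i+2}$ in dimension $o(L)$. Its intersection with $G'_{i+1}\oplus G'_{i+2}$ has dimension $\gtrsim n$. After discarding $o(L)$ dimensions, this intersection is the graph of an injective map from a subspace of $G'_{i+1}$ to $G'_{i+2}$. Extend that map to an invertible matrix $\Am_{i,a}$. Then $M_{i,a}$ contains a subspace of codimension $o(L)$ in $M(i,\Am_{i,a})$. Comparing dimensions shows that the two spaces are close.

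Write $\sim$ for equality of matrices up to rank $o(\nu)$. By (G3) and \eqref{eq:M1},
\[
\Am_{1,a}\Am_{2,b}\Am_{3,c}\sim\Id\qquad\text{for }(a,b,c)\in\Theta.
\]
Change bases in blocks $3$ and $1$ so that $\Am_{1,e}=\Am_{2,e}=\Id$. The triple $(e,e,e)$ gives $\Am_{3,e}\sim\Id$. The triples $(a,e,\bar a)$ and $(e,a,\bar a)$ give $\Am_{1,a}\sim\Am_{2,a}$. The triples $(a,\bar a,e)$ and $(e,\bar a,a)$ give $\Am_{1,a}\sim\Am_{3,a}$. So the matrices $\Am_a=\Am_{1,a}$ satisfy \eqref{eq:rel}.

For $a\ne b$, the space $M_{1,a}+M_{1,b}$ is the sum of the subspaces of $U$ distinct points. Its dimension is $\approx L$ by (G2), and \eqref{eq:M2} gives \eqref{eq:sep}. \hfill$\square$

\section{Proof of Lemma~\ref{lem:suff}}\label{app:suff}
Put $n=\nu$ and $L=Un$, and identify the linear forms on $\FF^L$ with the row vectors of Appendix~\ref{app:mat}. We first construct subspaces for all users that satisfy (G1)--(G3).

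Let $\widehat M_j$ be the $j$th block if $j\in[U]$, the space $M(i,\Am_a)$ if $j=(i,a)$, and the whole space if $j$ is a tester. We claim that $\dim\widehat M_\Bc\gtrsim n|\Bc|$ for every set $\Bc$ of at most $U$ such users. This is clear if $\Bc\subseteq[U]$ or if $\Bc$ contains a tester. Otherwise $\Bc$ contains a point $(i,a)$, whose space has dimension $(U-1)n$. So only $|\Bc|=U$ needs checking, and there are two cases.
\begin{itemize}
\item If $\Bc$ contains another point $(i,b)$, the claim follows from \eqref{eq:M2} and \eqref{eq:sep}.
\item If not, then $\Bc$ contains a point $(i',b)$ with $i'\ne i$, or it contains $U-1$ members of $[U]$. Either way, $\widehat M_\Bc$ contains block $i+1$ or block $i+2$. Together with $M(i,\Am_a)$, that block spans the whole space.
\end{itemize}

Let $G_j$ be spanned by $n$ generic vectors of $\widehat M_j$. By \eqref{eq:rado}, conditions (G1) and (G2) hold, and $G_\Qc+G_i+G_{(i,a)}=M(i,\Am_a)$. By \eqref{eq:M1} and \eqref{eq:rel}, condition (G3) holds for the triples in $\Theta$.

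For the spare users, take the subspaces of the gadget of $(e,e,e)$ and apply one generic invertible map to all of them. This preserves (G3) for their gadget. It also preserves (G2), because a subspace and a generic translate of another span the largest dimension possible.

Next we remove the $o(L)$ defects. For a gadget, put $N=M_1\cap M_2\cap M_3$, and note that $G_\Qc\subseteq N$. For $i'\ne i$, conditions (G1) and (G2) show that $M_{i'}\cap G_{j_i}$ has dimension $o(L)$. Hence $N+G_{j_i}$ has codimension $o(L)$ in $M_i$. There is therefore a subspace $\Delta$ of dimension $o(L)$ such that
\[
\dim(G_\Ac+\Delta)=L\ \text{ for every $U$-set }\Ac,\qquad M_i\subseteq N+G_{j_i}+\Delta\ \text{ for every gadget and every }i.
\]

We apply Lemma~\ref{lem:code} with the second-round spaces $G_j+\Delta$.
\begin{itemize}
\item For a tester $t$, put $P_{t,\Vc_0}=N+\Delta$. For a simple key $\Vc$ with owner $j$, put $P_{t,\Vc}=G_j+\Delta$. The required inclusion is immediate for the owners and for $\Qc$. For $k_i$ it follows from $G_{k_i}\subseteq M_i$.
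\item For a non-tester $k$, use the assignment of Appendix~\ref{app:lp}. Let $P_{k,\Vc}$ be the sum of the spaces $G_j+\Delta$ over the users $j$ assigned to $\Vc$. The inclusion is immediate for those users. Each center lies in the keys assigned to $U$ users, whose spaces span everything.
\end{itemize}
For every user, the first-round dimensions total at most $(K-3)n+o(L)$, and the second-round dimension is $n+o(L)$. The rates thus tend to $(\tau,1/U)$. \hfill$\square$

\end{document}
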